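\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tb}{\tilde b}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Isolated Singularities with a Given Bernstein-Sato Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an isolated hypersurface singularity in any number of variables, let $\mu$ be its Milnor number and let $r$ be the degree of its reduced Bernstein-Sato polynomial. A theorem of B.~Malgrange gives $r\le\mu$. We prove a converse that does not involve the number of variables: $\mu<15^r$, and the corank of $f$ is less than $4r$. There are examples with $r$ arbitrarily large, $\mu\ge4^{r-2}$ and corank at least $2r-4$.

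This solves the inverse problem for Bernstein-Sato polynomials of isolated singularities. We give an algorithm that decides whether a given polynomial occurs and, if it does, describes all the singularities that have it. In all dimensions together they fall into finitely many topological types. Neither the bound on the corank nor the finiteness extends to non-isolated singularities.
\end{abstract}

\maketitle

\section{Introduction}

We write $\cO=\C\{x_1,\dots,x_n\}$ for the ring of convergent power series, $\m$ for its maximal ideal and $\mathcal D$ for the ring of differential operators with coefficients in $\cO$. An \emph{isolated singularity} is a germ $f\in\m^2$ whose Jacobian ideal $J=(\partial_1f,\dots,\partial_nf)$ has finite colength. This colength is the Milnor number $\mu(f)$. The \emph{corank} $c(f)$ is the dimension of the kernel of the Hessian of $f$ at the origin.

The local Bernstein-Sato polynomial $b_f(s)$ is the monic polynomial of least degree such that
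\[
b_f(s)f^s\in\mathcal D[s]\cdot f^{s+1}.
\]
It is divisible by $s+1$, and its roots are negative rational numbers \cite{Ka}. We set $\tb_f(s)=b_f(s)/(s+1)$ and $r(f)=\deg\tb_f$.

Our subject is the inverse problem: given a polynomial $b(s)$, decide whether $b=b_f$ for some isolated singularity $f$, and find all such $f$. Nothing about $f$ is prescribed, not even the number of variables.

Much is known in the direct direction. B.~Malgrange \cite{Ma} identified $\tb_f$ with the minimal polynomial of an operator on a space of dimension $\mu(f)$, so $r(f)\le\mu(f)$. T.~Yano \cite{Ya} computed $b_f$ for many classes of singularities. M.~Saito \cite{Smic} bounded the roots and their multiplicities in terms of $n$; see \cite{Ssemi} and the references there for the variation of $b_f$ in a $\mu$-constant family. G.~Lyubeznik \cite{Ly} showed that polynomials of degree at most $d$ in $n$ variables have only finitely many Bernstein-Sato polynomials, and A.~Leykin \cite{Le} showed how to compute these together with their loci. Running through all pairs $(n,d)$, one eventually meets every polynomial that occurs. To conclude that a polynomial does not occur, or that all singularities having it have been found, one needs to bound $f$ in terms of $b_f$.

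We prove (Theorem \ref{thmBound}) that every isolated singularity satisfies
\begin{equation}\label{eqMain}
c(f)<4\,r(f),\qquad \mu(f)<15^{\,r(f)}.
\end{equation}
To our knowledge, no bound on either invariant in terms of $r(f)$ alone was previously available. The bounds on $c(f)$ and on $\log\mu(f)$ are asymptotically within a factor of two of the best possible (Example \ref{exSharp}). It follows from (\ref{eqMain}) that, up to changing coordinates and adding squares of new variables, the isolated singularities with a given $r(f)$ form finitely many algebraic families. These families can be computed (Algorithm \ref{algMain}). Thus the inverse problem is decidable, and $b_f$ determines the dimension and the embedded topological type of $f$ up to finitely many possibilities (Theorem \ref{thmInverse}).

The proof compares the roots of $\tb_f(-s)$ with the spectral numbers of $f$, using the description of the latter due to A.~Varchenko \cite{Va} and to J.~Scherk and J.~Steenbrink \cite{SS}. The roots are obtained by lowering the spectral numbers by integers, and the difficulty is that many spectral numbers may be lowered onto one root. We show that the number landing on a root is controlled by its multiplicity and by the number that have landed on smaller roots. This gives a recursion with $r(f)$ steps, which has to reach $\mu(f)\ge2^{c(f)}$.

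The next section contains examples, including those showing that our finiteness results fail for non-isolated singularities. We do not settle whether the inverse problem is decidable for those.

\section{Examples and Discussion}

Theorem \ref{thmBound} derives (\ref{eqMain}) from the inequality
\begin{equation}\label{eqExact}
2^c\le\mu\le\sum_{j=1}^r\binom rj\binom{c+j-1}{c},
\end{equation}
where $c=c(f)$, $\mu=\mu(f)$ and $r=r(f)$. For very small $r$ it can be used by hand. Recall that for a weighted homogeneous isolated singularity, $r$ is the number of distinct degrees in the graded algebra $\cO/J$; see \cite[4.4]{Sintro}.

\begin{example}\label{exSmall}
If $r=1$, then (\ref{eqExact}) gives $\mu=1$. So $f$ is equivalent to a nondegenerate quadratic form and $\tb_f=s+\frac n2$.

If $r=2$, then $2^c\le\mu\le c+3$, so $c\le2$ and $\mu\le5$. The candidates are $A_1,\dots,A_5,D_4,D_5$, for which $r=1,\dots,5,3,5$ respectively. Hence $f$ has type $A_2$ and
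\[
\tb_f=\Bigl(s+\frac n2-\frac16\Bigr)\Bigl(s+\frac n2+\frac16\Bigr).
\]
\end{example}

\begin{example}\label{exSharp}
For $x_1^3+\dots+x_n^3$ we have $c=n$, $\mu=2^n$ and $r=n+1$. A deformation removes about half of the roots. If $n$ is even and
\begin{equation}\label{eqCubic}
f=x_1^3+\dots+x_n^3+(x_1+\dots+x_n)^4,
\end{equation}
then still $c=n$ and $\mu=2^n$, but $r\le\frac n2+2$ by Lemma \ref{lemCubic}. Therefore
\[
c\ge2r-4,\qquad\mu\ge4^{r-2},
\]
and $r$ tends to infinity with $n$ by (\ref{eqMain}).
\end{example}

If $n$ is fixed, some bound on $\mu$ follows quickly from known results. The spectral numbers lie in $(0,n)$ and in at most $r$ classes modulo $\Z$, so Lemma \ref{lemKill} below gives $\m^{nr}\subset J$. This argument uses only the number of monodromy eigenvalues, and that number cannot bound the corank: the germs of Example \ref{exSharp} have at most three eigenvalues. To bound the corank one has to take account of the integer parts of the roots. These need not follow a simple pattern. For instance, Saito \cite{Ssemi} exhibits a semi-homogeneous curve of multiplicity $10$ for which the roots of $\tb_f(-s)$ are $\frac2{10},\frac3{10},\dots,\frac{14}{10}$ and $\frac{16}{10}$.

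For non-isolated singularities there is no bound on the corank. The germ $y(x_1^2+\dots+x_n^2)$ has corank $n+1$, and its Bernstein-Sato polynomial divides $(s+1)^2(s+\frac n2)$. Finiteness fails even when both the dimension and the polynomial are fixed.

\begin{example}
For $k\ge1$ consider the germ at the origin of $\C^4$ of
\[
F_k=(x^2-uy^2)\bigl(y^2-(u-v^k)x^2\bigr).
\]
Near the origin, the singular locus of $X_k=\{F_k=0\}$ is the plane $\Sigma=\{x=y=0\}$. Since $F_k$ is homogeneous of degree $4$ in $(x,y)$, the local monodromy at every point of $\Sigma$ has order dividing $4$. By the theorem of Kashiwara and Malgrange, the roots of $b_{F_k}$ lie in $\frac14\Z$. By Saito's bounds, the roots of $\tb_{F_k}$ lie in $(-4,0)$ and have multiplicity at most $4$; see \cite[Theorems 3.12 and 4.2]{Sintro}. So infinitely many $F_k$ have the same Bernstein-Sato polynomial.

On the other hand, the germs $X_k$ are pairwise non-homeomorphic. Let $C_k\subset\Sigma$ be the curve $u(u-v^k)=0$. The number of local branches of $X_k$ at a point is a topological invariant, being the rank of the top local homology group. It equals $1$ outside $\Sigma$, it equals $4$ on $\Sigma\setminus C_k$, and it equals $2$ or $3$ on $C_k$. Thus the topology of $X_k$ determines that of the pair $(\Sigma,C_k)$, and hence the Milnor number $2k-1$ of $C_k$.
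\end{example}

\section{Ideals of Finite Colength}

Here we bound the colength of $\m I$ in terms of the colength of $I$. Estimates of this kind go back to Macaulay; see \cite{Be} and \cite{ERV} for sharp bounds on the number of generators of $I$. We include a proof of the form that we need.

\begin{defn}
Fix $n\ge1$ and put $B_j=\dim\cO/\m^j=\binom{n+j-1}{n}$ for $j\ge0$, so that $B_0=0$ and $B_1=1$. Let $\Phi$ be the function on $[0,\infty)$ that is affine on each interval $[B_j,B_{j+1}]$ and satisfies $\Phi(B_j)=B_{j+1}$. Let $T(x)=x+\Phi(x)$.
\end{defn}

The slope of $\Phi$ on $[B_j,B_{j+1}]$ is $w_j=(n+j)/(j+1)$. These slopes are positive and non-increasing, so $\Phi$ is increasing and concave. As $\Phi(0)=1\ge0$, concavity gives $\Phi(x+y)\le\Phi(x)+\Phi(y)$.

\begin{lem}\label{lemGrowth}
If $I\subset\cO$ is an ideal of finite colength, possibly the unit ideal, then $\dim\cO/\m I\le\Phi(\dim\cO/I)$.
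\end{lem}

\begin{proof}
Passing to the initial ideal for a local degree order preserves colength, and $\operatorname{in}(\m I)\supset\m\cdot\operatorname{in}(I)$. So we may assume that $I$ is a monomial ideal.

Let $h_d$ and $h'_d$ be the numbers of monomials of degree $d$ outside $I$ and outside $\m I$ respectively. If $x^\nu\notin\m I$ and $\nu_i>0$, then $x^\lambda=x^\nu/x_i$ is not in $I$, and $\nu_i=\lambda_i+1$. The pair $(\lambda,i)$ determines $\nu$, so
\[
(d+1)h'_{d+1}=\sum_{\substack{|\nu|=d+1\\x^\nu\notin\m I}}\sum_{i=1}^n\nu_i
\le\sum_{\substack{|\lambda|=d\\x^\lambda\notin I}}\sum_{i=1}^n(\lambda_i+1)=(n+d)h_d.
\]
Since $h'_0=1$, we obtain $\dim\cO/\m I\le1+\sum_dw_dh_d$. Here $0\le h_d\le B_{d+1}-B_d$ and $\sum_dh_d=\dim\cO/I$. The $w_d$ are non-increasing, so under these constraints $1+\sum_dw_dh_d$ is largest when the lowest degrees are filled first. Its value is then $\Phi(\dim\cO/I)$.
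\end{proof}

\begin{lem}\label{lemIterate}
The iterates of $T$ satisfy $T^p(0)\le\sum_{j=0}^p\binom pjB_j$ for all $p\ge0$.
\end{lem}

\begin{proof}
Denote the right-hand side by $D_p$, so that $D_0=0$. Subadditivity of $\Phi$ gives $\Phi(D_p)\le\sum_j\binom pjB_{j+1}$. By Pascal's rule, $T(D_p)\le D_{p+1}$. As $T$ is increasing, the statement follows by induction.
\end{proof}

\section{The Brieskorn Lattice}

In this section $f$ is an isolated singularity in $n\ge2$ variables. We first recall some standard facts; see \cite{SS}, \cite{Sbl} and \cite[1.2]{JKSY}.

The Brieskorn lattice is $H=\Omega^n/df\wedge d\Omega^{n-2}$, where $\Omega^p$ denotes the germs of holomorphic $p$-forms. Write $[h]$ for the class of $h\,dx_1\wedge\dots\wedge dx_n$. The operators $t$ and $z=\partial_t^{-1}$ act on $H$ by
\begin{equation}\label{eqRelations}
t[h]=[fh],\qquad z[\partial_ih]=[h\,\partial_if].
\end{equation}
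The quotient $M=H/zH$ is the Milnor algebra $\cO/J$. The operator $z$ is injective, and $G=H[z^{-1}]$ is the Gauss-Manin system. The operator $\theta=z^{-1}t=\partial_tt$ on $G$ satisfies $\theta z=z(\theta+1)$.

The space $G$ carries the decreasing Kashiwara-Malgrange filtration $V^a$, indexed by $\Q$, whose jumps form a discrete set. It has the following properties:
\begin{itemize}
\item $\theta V^a\subset V^a$ and $zV^a=V^{a+1}$;
\item $\Gr^aG=V^a/V^{>a}$ is finite-dimensional, and $\theta-a$ is nilpotent on it;
\item $V^a\subset H\subset V^{>0}$ for $a\gg0$.
\end{itemize}
Subspaces and quotients are given the induced filtrations. The spectral numbers of $f$ are the numbers $a$ with $\Gr^aM\ne0$.

The saturation of $H$ is $\tH=\sum_{i\ge0}\theta^iH$. It is contained in $V^{>0}$ and is stable under $\theta$ and $z$. Put $Q=\tH/z\tH$.

\begin{thm}[Malgrange \cite{Ma}]\label{thmMalgrange}
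One has $z\tH=t\tH$ and $\dim Q=\mu(f)$. The minimal polynomial of $-\theta$ on $Q$ is $\tb_f(s)$.
\end{thm}

Let $Q_a$ be the generalized eigenspace of $\theta$ on $Q$ with eigenvalue $a$. The filtration on $Q$ is finite and $\theta-a$ is nilpotent on $\Gr^aQ$. Therefore
\begin{equation}\label{eqSplit}
V^aQ=\bigoplus_{e\ge a}Q_e .
\end{equation}

The next two lemmas compare $M$ with $Q$ in opposite directions. The first expresses the familiar fact that saturation can only lower the spectral numbers; compare \cite[4.8, 4.9]{Sintro}.

\begin{lem}\label{lemLower}
For every $a$ one has $\dim M/V^aM\le\sum_{e<a}\dim Q_e$.
\end{lem}

\begin{proof}
Let $L$ be $H$ or $\tH$. Multiplication by $z$ identifies $\Gr^{e-1}L$ with $\Gr^e(zL)$, so
\[
\dim\Gr^e(L/zL)=\dim\Gr^eL-\dim\Gr^{e-1}L.
\]
Since $\Gr^eL=0$ for $e\le0$, summing over $e<a$ gives
\[
\sum_{e<a}\dim\Gr^e(L/zL)=\sum_{a-1\le e<a}\dim\Gr^eL.
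\]
Now use $\Gr^eH\subset\Gr^e\tH$ and (\ref{eqSplit}).
\end{proof}

\begin{lem}\label{lemUpper}
If $a$ is a root of $\tb_f(-s)$ of multiplicity $m$, then
\[
\dim Q_a\le m\cdot\dim M/V^{>a}M.
\]
\end{lem}

\begin{proof}
The inclusion $H\subset\tH$ induces a filtered map $M\to Q$. By the definition of $\tH$, its image generates $Q$ over $\C[\theta]$. Let $\pi:M\to Q_a$ be its composition with the $\C[\theta]$-linear projection $Q\to Q_a$. Then $\pi(M)$ generates $Q_a$ over $\C[\theta]$. By Theorem \ref{thmMalgrange}, $(\theta-a)^m$ vanishes on $Q_a$, so
\[
Q_a=\sum_{j=0}^{m-1}(\theta-a)^j\pi(M).
\]
Finally, $\pi$ vanishes on $V^{>a}M$ by (\ref{eqSplit}).
\end{proof}

The third lemma is a known consequence of Saito's theory of Hodge modules. For the smallest spectral number it amounts to the statement that this number has multiplicity one, for which \cite[(1.1.4)]{JKSY} refers to Dimca and Saito. We recall the derivation.

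\begin{lem}\label{lemKill}
Each $V^aM$ is an ideal of $M=\cO/J$, and $\m\cdot V^aM\subset V^{>a}M$.
\end{lem}

\begin{proof}
Let $\mathcal B=\cO[\partial_t,\partial_t^{-1}]\,\delta(t-f)$. It has an increasing filtration $F$ by the order in $\partial_t$, and the microlocal $V$-filtration, which consists of $\mathcal D$-submodules \cite{Smic}. The latter induces a filtration of $\cO=\Gr^F_0\mathcal B$ by ideals $\widetilde V^a$. We use three results.
\begin{enumerate}
\item The image of $\widetilde V^a$ in $\cO/J$ is $V^aM$ \cite[Proposition 1.4]{JKSY}.
\item Up to a shift of $F$, the filtered $\mathcal D$-module $(\Gr_V^a\mathcal B,F)$ is a direct summand of the one underlying the mixed Hodge module of vanishing cycles of $f$ \cite[(2.1.4), (2.2.3)]{Smic}.
\item If $(N,F)$ underlies a mixed Hodge module supported in $\{g=0\}$, then $gF_pN\subset F_{p-1}N$ for all $p$ \cite[Lemma 3.2.6]{Smhp}.
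\end{enumerate}
The vanishing cycles of $f$ are supported at the origin. By (2) and (3), $\m$ annihilates $\Gr^F_0\Gr_V^a\mathcal B=\widetilde V^a/\widetilde V^{>a}$. The lemma now follows from (1).
\end{proof}

We finish the section with the computation used in Example \ref{exSharp}. It is not needed for the main results.

\begin{lem}\label{lemCubic}
If $n=2k\ge2$ and $f$ is given by \textup{(\ref{eqCubic})}, then $\tb_f(s)$ divides $\prod_{e=0}^{k+1}\bigl(s+\frac{n+e}3\bigr)$.
\end{lem}

\begin{proof}
Put $\ell=\sum x_i$ and $E=\sum x_i\partial_i$, so that $Ef=3f+\ell^4$. By (\ref{eqRelations}) we have $[h\cdot Ef]=z[(n+E)h]$. Hence, for $h\in\cO$ and $m\in\Z$,
\begin{equation}\label{eqEuler}
3\,\theta z^{-m}[h]=z^{-m}[(n-3m+E)h]-z^{-m-1}[\ell^4h].
\end{equation}
For $e\ge0$ let $W_e=\sum_{m\in\Z}z^{-m}[\m^{e+3m}]$, where $\m^d=\cO$ for $d\le0$. Then $zW_e=W_{e+3}$, and (\ref{eqEuler}) gives $(\theta-\frac{n+e}3)W_e\subset W_{e+1}$. In particular $\tH\subset W_0$ and
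\[
\prod_{e=0}^{k+1}\Bigl(\theta-\frac{n+e}3\Bigr)\tH\subset W_{k+2}=zW_{k-1}.
\]
By Theorem \ref{thmMalgrange} it suffices to prove that $W_e\subset\tH$ for all $e\ge k-1$. We use descending induction on $e$.

A monomial of degree $d>n$ is divisible by some $x_i^2$, and $\partial_if=3x_i^2+4\ell^3$. Nakayama's lemma gives $\m^d=\m^{d-2}J$ for $d>n$, and so $[\m^d]\subset z[\m^{d-3}]$. Thus $W_e\subset H$ for $e\ge n$.

Now let $e\ge k-1$ and assume $W_{e+1}\subset\tH$. We show that $z^{-m}[\m^{e+3m}]\subset\tH$ by induction on $m$, the case $m\le0$ being clear. Let $m\ge1$. It is enough to treat $z^{-m}[h]$ with $h$ homogeneous of degree $e+3m$. The algebra $A=\C[x]/(x_1^2,\dots,x_n^2)$ is the cohomology ring of $(\mathbb P^1)^n$, and $\ell$ is an ample class. Since $(e-m)+(e+3m)\ge n$, the hard Lefschetz theorem shows that $\ell^{4m}:A_{e-m}\to A_{e+3m}$ is surjective. (If $e<m$, both spaces are zero.) So $h=g\ell^{4m}+\sum_i3x_i^2g_i$, where $g$ is homogeneous and the $g_i$ are homogeneous of degree $e+3m-2$. Then
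\[
z^{-m}[h]=z^{-m}[g\ell^{4m}]+z^{-(m-1)}\Bigl[\sum_i\partial_ig_i\Bigr]-4z^{-m}\Bigl[\ell^3\sum_ig_i\Bigr].
\]
The first term lies in $\C[\theta]\cdot[g]$, by $m$ applications of (\ref{eqEuler}). The second lies in $\tH$ by the induction on $m$. The third lies in $W_{e+1}$.
\end{proof}

\section{Polynomial Representatives}

Two germs are called \emph{equivalent} if they differ by a holomorphic change of coordinates. By the splitting lemma (see \cite[Chapter I.2]{GLS}), an isolated singularity $f$ of corank $c$ is equivalent to
\[
g(x_1,\dots,x_c)+x_{c+1}^2+\dots+x_n^2,
\]
where $g$ has order at least $3$. If $c=0$, then $\mu(f)=1$ and $\tb_f=s+\frac n2$. If $c\ge1$, then $g$ is an isolated singularity and
\begin{equation}\label{eqSuspension}
\mu(f)=\mu(g),\qquad\tb_f(s)=\tb_g\Bigl(s+\frac{n-c}2\Bigr).
\end{equation}
The second equality is a case of the Thom-Sebastiani formula \cite[Theorem 0.8]{Smic}.

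For a polynomial $F$, the \emph{global} Bernstein-Sato polynomial is defined with the Weyl algebra in place of $\mathcal D$. It is the least common multiple of the local ones at all points. We use the following result.

\begin{thm}[Leykin \cite{Le}]\label{thmLeykin}
There is an algorithm which, for given $n$ and $d$, lists the finitely many global Bernstein-Sato polynomials of the nonzero elements of $\C[x_1,\dots,x_n]$ of degree at most $d$. For each entry it computes the corresponding locus in the space of coefficients, as a constructible set defined over $\Q$.
\end{thm}

\begin{defn}
For $c\ge1$, let $Z(c,d)$ be the set of $F\in\C[x_1,\dots,x_c]$ of degree at most $d$ and of order at least $3$ at the origin, such that the origin is the only common zero of $F,\partial_1F,\dots,\partial_cF$.
\end{defn}

By quantifier elimination, $Z(c,d)$ is a constructible set defined over $\Q$, and a description of it can be computed.

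\begin{lem}\label{lemRep}
\textup{(a)} Every $F\in Z(c,d)$ has an isolated singularity at the origin, and its local Bernstein-Sato polynomial there equals the global one.

\textup{(b)} Every isolated singularity $g$ in $c$ variables, of order at least $3$ and with $\mu(g)\le d-2$, is equivalent to an element of $Z(c,d)$.
\end{lem}

\begin{proof}
(a) The function $F$ vanishes on each irreducible component of its critical set that passes through the origin. So the origin is an isolated critical point. At every other point the local Bernstein-Sato polynomial is $1$ or $s+1$.

(b) Let $p$ be the Taylor polynomial of $g$ of degree $d-1$. Since $g$ is $(\mu(g)+1)$-determined \cite[Chapter I.2]{GLS}, it is equivalent to $F=p+\sum\lambda_ix_i^d$ for all $\lambda\in\C^c$. The linear system spanned by $p,x_1^d,\dots,x_c^d$ has no base point on $\C^c\setminus\{0\}$. By Bertini's theorem, $F\in Z(c,d)$ for general $\lambda$.
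\end{proof}

\section{The Main Results}

\begin{thm}\label{thmBound}
Let $f$ be an isolated singularity in any number of variables, with Milnor number $\mu$ and corank $c$, and let $r=\deg\tb_f$. Then
\[
2^c\le\mu\le\sum_{j=1}^r\binom rj\binom{c+j-1}{c}.
\]
In particular, $c<4r$ and $\mu<15^r$.
\end{thm}

\begin{proof}
The case $c=0$ is clear. By (\ref{eqSuspension}) we may assume that $n=c\ge1$ and $f\in\m^3$. Then $J$ is generated by a system of parameters contained in $\m^2$, so $\mu\ge2^c$. If $c=1$, then $f$ is equivalent to $x^{\mu+1}$, so $r=\mu$ and the upper bound holds.

Let $c\ge2$. Let $a_1<\dots<a_k$ be the roots of $\tb_f(-s)$, with multiplicities $m_1,\dots,m_k$. Set
\[
q_i=\dim Q_{a_1}+\dots+\dim Q_{a_i},
\]
so that $q_0=0$ and $q_k=\mu$. Let $I_i\subset\cO$ be the preimage of $V^{a_i}M$. It is an ideal by Lemma \ref{lemKill}, and its colength is at most $q_{i-1}$ by Lemma \ref{lemLower}. Lemmas \ref{lemKill} and \ref{lemGrowth} give
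\[
\dim M/V^{>a_i}M\le\dim\cO/\m I_i\le\Phi(q_{i-1}).
\]
By Lemma \ref{lemUpper}, and because $\Phi$ is positive and increasing,
\[
q_i\le q_{i-1}+m_i\Phi(q_{i-1})\le T^{m_i}(q_{i-1}).
\]
Since $\sum m_i=r$, we conclude that $\mu\le T^r(0)$. Lemma \ref{lemIterate} now gives the upper bound.

For the last assertion, the binomial theorem shows that $\binom{c+j-1}{c}(\frac45)^c(\frac15)^{j-1}\le1$. Hence
\[
2^c\le\mu\le\Bigl(\frac54\Bigr)^c\sum_{j=1}^r\binom rj5^{j-1}<\Bigl(\frac54\Bigr)^c6^r.
\]
Thus $(\frac85)^c<6^r$. As $(\frac85)^4>6$, we get $c<4r$. As $6\cdot(\frac54)^4<15$, we then get $\mu<15^r$.
\end{proof}

The theorem tells us how far a search has to go.

\begin{algorithm}\label{algMain}\mbox{}

\medskip
\noindent
\begin{tabular}{lp{0.8\textwidth}}
Input: & an integer $r\ge2$.\\
Output: & a finite set $L(r)$ of triples $(c,\beta,S)$, where $\beta\in\Q[s]$ is monic of degree $r$ and $S$ is a nonempty constructible set, defined over $\Q$, of polynomials in $c$ variables.
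\end{tabular}
\medskip

\begin{enumerate}
\item Put $d=15^r+1$ and start with the empty set $L(r)$.
\item For $c=1,\dots,4r-1$, compute $Z(c,d)$ and apply Theorem \ref{thmLeykin} to $(c,d)$.
\item For each polynomial $(s+1)\beta(s)$ of degree $r+1$ so obtained, let $S$ be the intersection of its locus with $Z(c,d)$. If $S\ne\emptyset$, add $(c,\beta,S)$ to $L(r)$.
\item Return $L(r)$.
\end{enumerate}
\end{algorithm}

\begin{lem}\label{lemCorrect}
Let $r\ge2$. A germ $f$ in $n$ variables is an isolated singularity with $r(f)=r$ if and only if it is equivalent to
\[
F(x_1,\dots,x_c)+x_{c+1}^2+\dots+x_n^2
\]
for some $(c,\beta,S)\in L(r)$ with $c\le n$ and some $F\in S$. In this case $\tb_f(s)=\beta(s+\frac{n-c}2)$.
\end{lem}

\begin{proof}
Sufficiency and the formula for $\tb_f$ follow from Lemma \ref{lemRep}(a) and (\ref{eqSuspension}). Conversely, let $f$ be an isolated singularity with $r(f)=r\ge2$, and let $c=c(f)$. Then $c\ge1$, and Theorem \ref{thmBound} gives $c<4r$ and $\mu(f)\le d-2$. By the splitting lemma and Lemma \ref{lemRep}(b), $f$ is equivalent to a germ of the displayed form with $F\in Z(c,d)$. By Lemma \ref{lemRep}(a) and (\ref{eqSuspension}), the global Bernstein-Sato polynomial of $F$ has degree $r+1$. So $F$ belongs to one of the sets found in step (3).
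\end{proof}

We can now solve the inverse problem.

\begin{thm}\label{thmInverse}
There is an algorithm that, given a monic $b\in\Q[s]$, decides whether $b$ is the Bernstein-Sato polynomial of an isolated singularity. It returns finitely many constructible families of polynomials, defined over $\Q$, whose members are, up to equivalence, exactly the isolated singularities $f$ with $b_f=b$. These singularities occur in finitely many dimensions and have finitely many embedded topological types.
\end{thm}

\begin{proof}
We may assume that $b=(s+1)\tb$ with $r=\deg\tb\ge1$, since otherwise $b$ does not occur. If $r=1$, then by Example \ref{exSmall} the polynomial $b$ occurs exactly when $\tb=s+\frac n2$ for an integer $n\ge1$, and the only solution is $x_1^2+\dots+x_n^2$.

If $r\ge2$, run Algorithm \ref{algMain}. For each $(c,\beta,S)\in L(r)$, test whether $\tb(s)=\beta(s+\frac q2)$ for an integer $q\ge0$. Comparing the coefficients of $s^{r-1}$ leaves at most one candidate for $q$. If the test succeeds, return the family
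\[
\{F+x_{c+1}^2+\dots+x_{c+q}^2: F\in S\}.
\]
By Lemma \ref{lemCorrect}, these families have the required property.

Fix one of them and put $n=c+q$. Apply Hardt's semialgebraic triviality theorem \cite{Ha} to the projection $S\times\C^n\to S$, with two marked subsets: the zero set of the family and $S\times\{0\}$. It partitions $S$ into finitely many pieces, over each of which the projection is topologically trivial compatibly with these subsets. The embedded topological type at the origin is constant on each piece.
\end{proof}

The same method applies to affine hypersurfaces.

\begin{cor}
It is decidable whether a monic $b\in\Q[s]$ is the global Bernstein-Sato polynomial of a nonconstant complex polynomial $P$, in some number of variables, such that $P$ and its partial derivatives have only finitely many common zeros.
\end{cor}

\begin{proof}
The polynomial $s+1$ occurs, so assume $b\ne s+1$. Let $b_n$ be the least common multiple of $s+1$ and of all monic divisors of $b$ that are Bernstein-Sato polynomials of isolated singularities in $n$ variables. By Theorem \ref{thmInverse}, we can compute the finitely many $n$ with $b_n\ne s+1$, together with these $b_n$. We claim that $b$ occurs in $n$ variables if and only if $b_n=b$.

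This is necessary because the global polynomial is the least common multiple of the local ones. Conversely, suppose $b_n=b$. Choose germs $f_1,\dots,f_k$ realizing the divisors in question, distinct points $p_1,\dots,p_k\in\C^n$, and an integer $N>\max\mu(f_i)$. By the Chinese remainder theorem, there is a polynomial $P_0$ whose $N$-jet at each $p_i$ is that of $f_i$, translated to $p_i$. Add to $P_0$ a general linear combination of generators of the ideal $\prod_i\m_{p_i}^{N+1}$. By finite determinacy, the germ of the resulting polynomial $P$ at $p_i$ is equivalent to $f_i$. By Bertini's theorem, the scheme $P=0$ is smooth elsewhere. Hence the global Bernstein-Sato polynomial of $P$ is $b_n=b$.
\end{proof}

\end{document}
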